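\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Outliers under optimal moment assumptions]{Outliers for products of iid random matrices under optimal moment assumptions}
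\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $m\geq1$, we study the product of $m$ iid random matrices whose entries have mean zero and finite variance. When the matrices are corners of infinite arrays, we prove that almost surely the product has no outlier eigenvalues. For $m=1$ this gives almost sure convergence of the spectral radius, answering a question of Bordenave, Chafa\"i, and Garc\'ia-Zelada. We then determine exactly when the outlier theorem of Coston, O'Rourke, and Wood for bounded rank perturbations is valid. It always holds in probability. It holds almost surely for corners of infinite arrays if and only if the entries satisfy a tail condition slightly stronger than finite variance. For independent factors, it holds almost surely under every coupling of the dimensions if and only if the entries have four moments when $m=1$, and three moments when $m\geq2$.
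\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effect of heavy tails on the extreme eigenvalues of non-Hermitian random matrices. We write $\lambda_1(M),\dots,\lambda_n(M)$ for the eigenvalues of an $n\times n$ matrix $M$, repeated according to algebraic multiplicity, and $\rho(M):=\max_i|\lambda_i(M)|$ for its spectral radius.

\subsection{iid random matrices}
Let $X_n$ be the upper left $n\times n$ corner of an infinite array of iid complex random variables with mean zero and unit variance. The circular law of Tao and Vu \cite{TV} states that the empirical spectral measure of $X_n/\sqrt n$ converges almost surely to the uniform measure on the unit disk. In particular,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\rho(X_n/\sqrt n)\geq1\quad\text{almost surely.}
\end{equation}
A matching almost sure upper bound was obtained by Geman \cite{G} and, under a fourth moment assumption, by Bai and Yin \cite{BY}. Under the same assumption, Tao \cite{T} located the outliers created by a perturbation of bounded rank and bounded norm.

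Without a fourth moment, the operator norm of $X_n/\sqrt n$ is unbounded. Nevertheless, the following result, conjectured in \cite{BCCT}, holds.

\begin{theorem}[Theorem 1.1 from \cite{BCG}]\label{thm:BCG}
The spectral radius of $X_n/\sqrt n$ converges to $1$ in probability.
\end{theorem}

The proof identifies the limit in law of the reciprocal characteristic polynomial. Whether the convergence is almost sure is posed as an open problem in \cite[Section 1.1]{BCG}.

\subsection{Products of independent iid matrices}
Let $X_{n,1},\dots,X_{n,m}$ be independent iid matrices with centered entries of variances $\sigma_1^2,\dots,\sigma_m^2$, and put $\sigma:=\sigma_1\cdots\sigma_m$. Coston, O'Rourke, and Wood extended Tao's theorem as follows.

\begin{theorem}[Theorem 2.8 from \cite{COW}]\label{thm:COW}
Suppose the entries have finite fourth moments and independent real and imaginary parts. Let $A_{n,1},\dots,A_{n,m}$ be deterministic, of bounded rank and norm. Suppose that, for some $\eps>0$ and all large $n$, no eigenvalue of $A_{n,1}\cdots A_{n,m}$ has modulus in $(\sigma+\eps,\sigma+3\eps)$. Then almost surely, for large $n$, the eigenvalues of $\prod_k(n^{-1/2}X_{n,k}+A_{n,k})$ of modulus at least $\sigma+2\eps$ can be matched with those of $A_{n,1}\cdots A_{n,m}$ up to an error $o(1)$.
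\end{theorem}

The closest subsequent work is that of Han \cite{H}. Assuming only finite variance, he extended the upper bound in Theorem \ref{thm:BCG} to products (see also \cite{HL}). He also located the outliers when the perturbations have boundedly many nonzero entries or, for $m=1$, entries of size $O(1/n)$. The outlier statements in \cite{H} are worded as almost sure ones. The method there is convergence in law of the characteristic polynomial, which yields convergence in probability, and we read them in that sense. For further results in probability when $m=1$, see \cite{HLN}.

\section{Main results}

We allow the factors to be dependent, or even equal.

\begin{assumption}\label{assump}
The integer $m\geq1$ is fixed, and $(\xi_1,\dots,\xi_m)$ is a random vector in $\C^m$ with $\E\xi_k=0$ and $\E|\xi_k|^2=\sigma_k^2\in(0,\infty)$. For each $n$, the vectors
\[ \big((X_{n,1})_{ij},\dots,(X_{n,m})_{ij}\big),\qquad 1\leq i,j\leq n, \]
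are iid copies of $(\xi_1,\dots,\xi_m)$. We set $\sigma:=\sigma_1\cdots\sigma_m$.
\end{assumption}

We say the \emph{factors are independent} if $\xi_1,\dots,\xi_m$ are independent. We say the matrices are \emph{nested} if each $X_{n,k}$ is the upper left corner of $X_{n+1,k}$.

\begin{theorem}[No outliers]\label{thm:radius}
Under Assumption \ref{assump}, if the matrices are nested, then almost surely
\[ \limsup_{n\to\infty}\rho\big(n^{-m/2}X_{n,1}\cdots X_{n,m}\big)\leq\sigma. \]
In particular, by \eqref{eq:lower}, $\rho(X_{n,1}/\sqrt n)\to\sigma_1$ almost surely.
\end{theorem}

We turn to perturbations. Let $A_{n,0},\dots,A_{n,m}$ and $B_{n,1},\dots,B_{n,m}$ be deterministic $n\times n$ matrices of rank $O(1)$ and operator norm $O(1)$, and define
\begin{equation}\label{eq:P}
P_n:=\prod_{k=1}^m\Big((I+B_{n,k})\frac{X_{n,k}}{\sqrt n}+A_{n,k}\Big)+A_{n,0},\qquad A_n:=\prod_{k=1}^mA_{n,k}+A_{n,0}.
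\end{equation}
Up to cyclic rotation of the factors, this includes the models of \cite[Theorems 2.5, 2.6, 2.8, and 3.1--3.3]{COW}. Fix $\eps>0$. If $P_n$ and $A_n$ have the same number of eigenvalues in $\{|z|\geq\sigma+2\eps\}$, let $\dist_n$ be the minimum of $\max_i|\lambda_i(P_n)-\lambda_i(A_n)|$ over all labelings of these eigenvalues, or $0$ if there are none. Otherwise let $\dist_n:=\infty$.

The almost sure behavior of $\dist_n$ is governed by the condition
\begin{equation}\label{eq:tail}
\int_1^\infty\Big(\sup_{y\geq x}\,y^2\,\Prob(|\xi|>y)\Big)\frac{dx}{x}<\infty.
\end{equation}

\begin{theorem}[Outliers]\label{thm:outliers}
Under Assumption \ref{assump}, suppose that for all large $n$ the matrix $A_n$ has no eigenvalue in $\{\sigma+\eps<|z|<\sigma+3\eps\}$.
\begin{enumerate}[label=(\roman*)]
\item $\dist_n\to0$ in probability.
\item If the matrices are nested and each $\xi_k$ satisfies \eqref{eq:tail}, then $\dist_n\to0$ almost surely.
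\item Suppose either that each $\xi_k$ has a finite fourth moment, or that $m\geq2$, the factors are independent, and each $\xi_k$ has a finite third moment. Then $\sum_n\Prob(\dist_n>\eta)<\infty$ for every $\eta>0$. Hence $\dist_n\to0$ almost surely, whatever the joint law of the matrices for different $n$.
\end{enumerate}
\end{theorem}

The hypotheses in the last two parts are optimal.

\begin{theorem}[Optimality]\label{thm:sharp}
Under Assumption \ref{assump}, let $R>0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose the matrices are nested and some $\xi_k$ violates \eqref{eq:tail}. Then there are $A_{n,1},\dots,A_{n,m}$ of rank at most one and bounded norm, with nilpotent product, such that with positive probability
\[ \rho\Big(\prod_{k=1}^m\big(n^{-1/2}X_{n,k}+A_{n,k}\big)\Big)>R\quad\text{for infinitely many }n. \]
\item Suppose the factors are independent and some $\xi_k$ has an infinite fourth moment (if $m=1$) or an infinite third moment (if $m\geq2$). Then
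\[ \sum_n\Prob\big(\rho(n^{-m/2}X_{n,1}\cdots X_{n,m})>R\big)=\infty. \]
So, if the matrices for different $n$ are independent, the spectral radius is almost surely unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}
Without the supremum, \eqref{eq:tail} says that $\E|\xi|^2<\infty$. It is therefore equivalent to finite variance when $y^2\Prob(|\xi|>y)$ is eventually nonincreasing. The integrand is at most $\E[|\xi|^2;|\xi|>x]/x$, so \eqref{eq:tail} also follows from $\E|\xi|^2\log(2+|\xi|)<\infty$. It fails for the finite variance law with $\Prob(|\xi|=e^{2^j})=2^{-j}e^{-2^{j+1}}$, $j\geq1$, and the remaining mass at $0$. For such a law the unperturbed matrix almost surely has no outliers, yet a nilpotent rank one perturbation can create them infinitely often.
\end{remark}

\begin{remark}
For $m\geq2$, Theorem \ref{thm:radius} is an upper bound, as in \cite{COW}. For independent factors, the matching lower bound is a consequence of the limit law for the empirical spectral measure, for which we refer to \cite{B,ORSV}. We do not treat perturbations of unbounded norm, such as that of \cite[Theorem 2.7]{COW}.
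\end{remark}

\subsection{Outline}
Section \ref{sec:tools} collects some tools. Section \ref{sec:iso} states an isotropic limit law and deduces Theorems \ref{thm:radius} and \ref{thm:outliers} from it, following the scheme of \cite{T,COW}.

The limit law is proved in Sections \ref{sec:step}--\ref{sec:bilinear}. We add one row and one column at a time, and follow a Hilbert--Schmidt norm of the resolvent instead of its operator norm. Exchangeability shows that this norm is unlikely to become large except through a large increment. The total probability of a large increment is bounded by a series of terms $N^l\,\E\min\{1,(\Pi N^{-l/2})^4\}$, where $\Pi$ is a product of independent large entries. Summing such a term over dyadic $N$ gives $O(\E\Pi^2)$, which explains why two moments suffice. The use of exchangeability is in the spirit of Stein's method \cite{S}, and the recursions of Section \ref{sec:jumps} are related to the fractional moment method \cite{AM}.

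Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Preliminary tools and notation}\label{sec:tools}

\subsection{Notation}
We write $|M|$ for the Hilbert--Schmidt norm of a matrix $M$, and $\E[Z;\Omega]:=\E[Z\one_\Omega]$. The letters $C,c$ denote positive constants that may change from line to line and never depend on $n$ or $N$. Dividing $X_{n,k}$ and $A_{n,k}$ by $\sigma_k$, and $A_{n,0}$ by $\sigma$, we assume from now on that every $\sigma_k=1$. We abbreviate $M_k:=X_{n,k}/\sqrt n$.

\subsection{Linearization}
Given $n\times n$ matrices $Z_1,\dots,Z_m$, let $\operatorname{cyc}(Z_k)$ be the $m\times m$ block matrix with $Z_k$ in position $(k,k+1)$, indices being taken modulo $m$, and zeros elsewhere. This linearization is used in \cite{BJW,COW}. Taking the Schur complement onto the first block gives
\begin{equation}\label{eq:lin}
\det\big(I-z\operatorname{cyc}(Z_k)-z^m\diag(Z_0,0,\dots,0)\big)=\det\big(I-z^m(Z_1\cdots Z_m+Z_0)\big).
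\end{equation}
After reordering the basis, $\operatorname{cyc}(X_{n,k})$ is an $n\times n$ array of iid copies of the $m\times m$ matrix $\Xi=\operatorname{cyc}(\xi_k)$. This matrix satisfies $\E\Xi=0$ and $\E\Xi^*\Xi=I$, and $|\Xi|$ satisfies \eqref{eq:tail} if each $\xi_k$ does.

\subsection{Two elementary estimates}
\begin{lemma}\label{lem:HJ}
Let $Z_k$ be finitely many independent centered random vectors in a separable Hilbert space. Suppose $\|Z_k\|\leq|\Xi_k|f_k$, where the $f_k\geq0$ are constants and $\E|\Xi_k|^2\leq d$. Put $\varsigma^2:=\sum f_k^2$. Then for $x>0$,
\[ \Prob\Big(\Big\|\sum Z_k\Big\|>16x\Big)\leq2d^4(\varsigma/x)^8+3\,\Prob\Big(\max_k|\Xi_k|f_k>x\Big). \]
\end{lemma}
\begin{proof}
Let $g(x)$ be the probability that some partial sum has norm greater than $x$. Doob's inequality gives $g(x)\leq d\varsigma^2/x^2$. Hoffmann-J\o rgensen's inequality \cite[Proposition 6.7]{LT} gives $g(4x)\leq g(x)^2+\Prob(\max\|Z_k\|>x)$. Apply the latter twice.
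\end{proof}

A sequence of positive integers $(N_j)$ is \emph{lacunary} if $N_{j+1}\geq\lambda N_j$ for some $\lambda>1$. For an integer $l\geq1$, splitting each of the following sums at $N=W^{2/l}$ gives
\begin{align}
\sum_jN_j^l\min\{1,(WN_j^{-l/2})^4\}&\leq C_\lambda W^2&&(W\geq0),\label{eq:sum2}\\
\sum_{N\geq1}N^l\min\{1,(WN^{-l/2})^6\}&\leq3W^{2+2/l}&&(W\geq1).\label{eq:sum3}
\end{align}

\section{Isotropic limit law and the proofs of the main theorems}\label{sec:iso}

Let $\Xi$ be any random $d\times d$ matrix with $\E\Xi=0$ and $\E\Xi^*\Xi\leq I$, and let $(\Xi_{ij})_{i,j\geq1}$ be iid copies of it. For $n\leq N$, define
\[ \cY_n:=(\Xi_{ij})_{i,j\leq n},\qquad \cG_n(z):=\big(I-z\cY_n/\sqrt N\big)^{-1}. \]
The normalization uses $N$ rather than $n$. For one application we need to truncate the diagonal. So we allow each $\Xi_{ii}$ to be replaced by $\Xi_{ii}\one_{\{\Xi_{ii}\in S\}}$, for a Borel set $S$ that may depend on $N$, and we write $\Xi':=\Xi\one_{\{\Xi\in S\}}$. Unless stated otherwise, $\Xi'=\Xi$.

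\begin{theorem}[Isotropic limit law]\label{thm:iso}
Fix $r\in(0,1)$ and $q\in\{2,3\}$, and assume $\E|\Xi|^q<\infty$. There are events $\cE_N$ with the following properties, in which $C$, $a_N$, and $\varphi$ depend only on $r$, $q$, and the law of $\Xi$.
\begin{enumerate}[label=(\roman*)]
\item We have
\[ \Prob(\cE_N^c)\leq a_N+CN\,\E\min\{1,(|\Xi'|/\sqrt N)^{2q}\}. \]
If $q=2$, then $a_N$ is summable along every lacunary sequence. If $q=3$, then $\sum_Na_N<\infty$.
\item On $\cE_N$, we have $\rho(\cY_n/\sqrt N)<1/r$ for all $n\leq N$.
\item For $n\leq N$, deterministic unit vectors $u,v\in\C^{dn}$, and $x\geq1$,
\[ \Prob\Big(\cE_N\cap\Big\{\sup_{|z|\leq r}|u^*(\cG_n(z)-I)v|>\frac{x}{\sqrt N}\Big\}\Big)\leq\frac{C\varphi(\log x)}{x^2}. \]
In general one can take $\varphi\equiv1$. If $|\Xi|$ satisfies \eqref{eq:tail}, one can take $\varphi$ bounded, nonincreasing, and integrable on $[0,\infty)$.
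\end{enumerate}
\end{theorem}

By (i) with $q=2$ and \eqref{eq:sum2} with $l=1$, $\Prob(\cE_N^c)$ is summable along every lacunary sequence. In particular, $\Prob(\cE_N^c)\to0$. For the rest of this section we take $\Xi=\operatorname{cyc}(\xi_k)$.

\subsection{Proof of Theorem \ref{thm:radius}}
Fix $r<1$ and $\lambda>1$, and let $N_j:=\lfloor\lambda^j\rfloor$, which is eventually lacunary. By the Borel--Cantelli lemma, almost surely $\cE_{N_j}$ holds for all large $j$. Then $\rho(\cY_n/\sqrt n)\leq r^{-1}\sqrt{N_j/n}$ for $N_{j-1}<n\leq N_j$. Letting $r\uparrow1$ and $\lambda\downarrow1$ along sequences gives $\limsup\rho(\cY_n/\sqrt n)\leq1$. By \eqref{eq:lin}, $\rho(M_1\cdots M_m)=\rho(\cY_n/\sqrt n)^m$. \qed

\subsection{Proof of Theorem \ref{thm:outliers}}
Put $\mathcal A:=\operatorname{cyc}(A_{n,k})$, $\mathcal A_0:=\diag(A_{n,0},0,\dots,0)$, and $\mathcal B:=\diag(B_{n,k})$. Let $V_n$ be an isometry from a space of bounded dimension into $\C^{mn}$ whose range contains the ranges of these three matrices and their adjoints. Fix $r_0<1$ with $r_0^{-m}<1+\eps$, and put
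\[ \widetilde\cG(z):=V_n^*(I-z\cY_n/\sqrt n)^{-1}V_n. \]
Let $F_n(\eta)$ be the event that $\rho(\cY_n/\sqrt n)<1/r_0$ and $\sup_{|z|\leq r_0}|\widetilde\cG(z)-I|\leq\eta$.

We claim that for every $\eta'>0$ there is $\eta>0$ such that $\dist_n\leq\eta'$ on $F_n(\eta)$ for all large $n$. By \eqref{eq:lin} and Sylvester's identity $\det(I+UV)=\det(I+VU)$,
\[ \frac{\det(I-z^mP_n)}{\det(I-z^mM_1\cdots M_m)}=\det\Big(I-V_n^*\mathcal BV_n(\widetilde\cG-I)-V_n^*(z\mathcal A+z^m\mathcal A_0)V_n\widetilde\cG\Big). \]
If $\widetilde\cG$ is replaced by $I$, the right-hand side becomes $\det(I-z^mA_n)$. Thus, on $F_n(\eta)$ with $\eta\leq1$, the holomorphic function
\[ f_n(w):=\frac{\det(I-wP_n)}{\det(I-wM_1\cdots M_m)},\qquad|w|\leq r_0^m, \]
is within $O(\eta)$ of $g_n(w):=\det(I-wA_n)$.

The polynomials $g_n$ have bounded degree and coefficients, and $g_n(0)=1$. If the claim failed, we could pass to a subsequence, with $\eta\to0$ and $\dist_n>\eta'$, along which $f_n$ and $g_n$ converge to a common limit $g$. By Hurwitz's theorem, $g$ has no zero on the circle $|w|=(1+2\eps)^{-1}$, and the zeros of both $f_n$ and $g_n$ inside this circle converge to those of $g$. Since $g(0)=1$, this forces $\dist_n\to0$, a contradiction.

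It remains to bound $\Prob(F_n(\eta)^c)$ for fixed $\eta$. We apply Theorem \ref{thm:iso} with some $r\in(r_0,1)$ to the columns of $V_n$. Taking $N=n$ and $q=2$ proves (i).

For (ii), choose $\lambda>1$ with $r_0\sqrt\lambda<r$, and let $N=N(n)$ be the least $\lfloor\lambda^j\rfloor$ that is at least $n$. For large $n$, the rescaling $z\mapsto z\sqrt{N/n}$ maps $\{|z|\leq r_0\}$ into $\{|z|\leq r\}$. Hence
\[ \Prob\big(F_n(\eta)^c\cap\cE_{N(n)}\big)\leq Cn^{-1}\varphi\big(\log(c\sqrt n)\big). \]
This is summable in $n$, and almost surely $\cE_{N(n)}$ holds for all large $n$.

For (iii), take $N=n$ and $q=3$, and note that \eqref{eq:tail} holds. If the fourth moments are finite, the diagonal term in Theorem \ref{thm:iso}(i) is summable by \eqref{eq:sum3} with $l=1$, and we are done.

In the remaining case, let $S$ be the set of matrices with all entries at most $n^{1/3}$ in modulus. The diagonal term is then at most $Cn^{-2}\E[|\Xi|^6;|\Xi|^3\leq m^{3/2}n]$, whose sum over $n$ is $O(\E|\Xi|^3)$.

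For permutations $\pi=(\pi_1,\dots,\pi_m)$ of $\{1,\dots,n\}$, with $\pi_{m+1}:=\pi_1$, let $X^\pi_{n,k}$ have entries $(X_{n,k})_{\pi_k(i),\pi_{k+1}(j)}$. Since the factors are independent, this relabeling preserves their joint law. It conjugates $\cY_n$ by a permutation matrix, so it leaves $F_n(\eta)$ unchanged once $V_n$ is relabeled as well. Let $\Omega_\pi$ be the event that all diagonal entries of all $X^\pi_{n,k}$ are at most $n^{1/3}$ in modulus. Then $\Prob(F_n(\eta)^c\cap\Omega_\pi)\leq\epsilon_n$ for a summable sequence $\epsilon_n$ that does not depend on $\pi$.

The number of entries exceeding $n^{1/3}$ is a sum of independent Bernoulli variables with mean $o(n)$. So for large $n$ it is at most $n/2$, except with probability $e^{-n/2}$. For uniformly random $\pi$, a given entry is moved to the diagonal with probability $1/n$, because $m\geq2$. Hence, outside the exceptional event, $\Omega_\pi$ holds for at least half of all $\pi$. Averaging over $\pi$ gives $\Prob(F_n(\eta)^c)\leq2\epsilon_n+e^{-n/2}$. \qed

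\section{Adding one row and one column}\label{sec:step}

We begin the proof of Theorem \ref{thm:iso}. Fix $N$, put $p:=2q$, and let $\Phi_0(x):=\min\{1,x^p\}$. In this section and the next, $C$ depends only on $d$, $r$, and $q$.

\subsection{An algebra of power series}
Choose $k_0\geq1$ with $\theta:=r(1+1/k_0)<1$, and let $\omega_k:=r^k(1+k/k_0)$. For a formal power series $f=\sum f_kz^k$ with $d\times d$ matrix coefficients, put
\[ \|f\|^2:=\sum_k\omega_k^2|f_k|^2\in[0,\infty]. \]
For a vector or matrix of such series, $\|\cdot\|^2$ denotes the sum over all entries. These are Hilbert space norms. There is a constant $K\geq1$ such that
\begin{equation}\label{eq:algebra}
\|zf\|\leq\theta\|f\|,\qquad\sum_kr^k|f_k|\leq K\|f\|,\qquad\|fg\|\leq K\|f\|\|g\|.
\end{equation}
The second bound is the Cauchy--Schwarz inequality. The third follows from the second, Young's inequality, and $\omega_{i+j}\leq\omega_ir^j+r^i\omega_j$. Multiplication by a constant matrix $M$ has norm at most $|M|$.

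We regard $\cG_n=\sum_k(z\cY_n/\sqrt N)^k$ as an $n\times n$ matrix of formal power series. Let $R_{n,i}$ and $S_{n,j}$ be the norms of its $i$th row and $j$th column, and define
\[ h_n:=\|\cG_n\|^2/N\in[0,\infty],\qquad h_0:=0. \]
If $h_n<\infty$, then by \eqref{eq:algebra} the series converges absolutely for $|z|\leq r$, so $\rho(\cY_n/\sqrt N)<1/r$.

Define a column $\bx$ and a row $\by$ of length $n$ by $\bx_n=\by_n=I$ and, for $i,j<n$,
\[ \bx_i:=\frac z{\sqrt N}\sum_{k<n}(\cG_{n-1})_{ik}\Xi_{kn},\qquad\by_j:=\frac z{\sqrt N}\sum_{k<n}\Xi_{nk}(\cG_{n-1})_{kj}. \]
Put
\[ \zeta:=\frac z{\sqrt N}\Big(\Xi_{nn}+\sum_{i<n}\Xi_{ni}\bx_i\Big),\qquad Q:=(I-\zeta)^{-1}. \]
The Schur complement formula, which is valid for formal series, reads
\begin{equation}\label{eq:schur}
\cG_n=(\cG_{n-1}\oplus0)+\bx Q\by.
\end{equation}
In particular, the last row of $\cG_n$ is $Q\by$ and the last column is $\bx Q$. We measure the size of the $n$th step by
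\[ D_n:=\|\zeta\|+\|\bx\|\|\by\|/\sqrt N, \]
with $D_n:=\infty$ if $h_{n-1}=\infty$.

Let $\E_{n-1}$ denote expectation conditional on $\cY_{n-1}$. When $h_{n-1}<\infty$, the vectors $\bx$ and $\by$ are conditionally independent, and their first $n-1$ entries are conditionally centered. Since $\E\Xi^*\Xi\leq I$ and $\E|\Xi|^2\leq d$,
\begin{equation}\label{eq:moments}
\E_{n-1}\|\by\|^2\leq d+\theta^2h_{n-1},\qquad\E_{n-1}D_n^2\leq C(1+h_{n-1})^2/N.
\end{equation}

Choose $\delta\in(0,1/(2K))$, $\kappa>1$, $\theta_1<1$, and $H_0$ such that
\begin{equation}\label{eq:contract}
\kappa(1-K\delta)^{-2}(d+\theta^2h)\leq\theta_1h\qquad\text{for all }h\geq H_0,
\end{equation}
and set $H:=H_0+3$. Call step $n$ \emph{regular} if $D_n\leq\delta$. At a regular step, multiplication by $Q$ has norm at most $(1-K\delta)^{-1}\leq2$, and multiplication by $Q-I$ has norm at most $2K\|\zeta\|$. By \eqref{eq:schur},
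\begin{equation}\label{eq:inc}
|h_n-h_{n-1}|\leq CD_n\quad\text{if step $n$ is regular and }h_{n-1}\leq H+2.
\end{equation}

We define
\[ \cE_N:=\{h_n\leq H\text{ and }D_n\leq\delta\text{ for all }n\leq N\}. \]
Part (ii) of Theorem \ref{thm:iso} then holds.

\begin{lemma}\label{lem:drift}
Let $f:[0,\infty]\to[0,1]$ be smooth and eventually constant. On $\{h_{n-1}\leq H+2\}$, we have $\E_{n-1}f(h_n)\leq f(h_{n-1})+C_f/N$.
\end{lemma}
\begin{proof}
Let $\ell:=2N^{-1}\operatorname{Re}\langle\cG_{n-1}\oplus0,\bx\by\rangle$. Then $\E_{n-1}\ell=0$ and $|\ell|\leq CD_n$. At a regular step, \eqref{eq:schur} gives $h_n-h_{n-1}=\ell+O(D_n^2)$, so
\[ |f(h_n)-f(h_{n-1})-f'(h_{n-1})\ell|\leq C_fD_n^2. \]
The same bound is trivial when $D_n>\delta$. Now use \eqref{eq:moments}.
\end{proof}

\subsection{Reduction to large increments}
Let $\Omega_n:=\{h_{n-1}\leq H,\ D_n\leq\delta\}$, and put
\[ j_n:=\E[\Phi_0(D_n);h_{n-1}\leq H],\qquad e_n:=\E\big[R_{n,n}^2+S_{n,n}^2;\{h_n\leq H\}\setminus\Omega_n\big]. \]
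For $t\leq N$, define
\[ b_t:=\Prob\Big(\max_{n\leq t}h_n>H\Big),\quad\bar b_t:=\frac1N\sum_{n<t}b_n,\quad J_t:=\sum_{n\leq t}j_n,\quad\Lambda_t:=\frac1N\sum_{n\leq t}e_n. \]
All of these are finite, because $R_{n,n}^2,S_{n,n}^2\leq HN$ on $\{h_n\leq H\}$. By \eqref{eq:inc},
\begin{equation}\label{eq:upjump}
\Prob(h_{n-1}\leq H,\ h_n>h_{n-1}+1)\leq Cj_n.
\end{equation}

\begin{lemma}\label{lem:error}
$\Lambda_t\leq C(J_t+\bar b_t)$.
\end{lemma}
\begin{proof}
We split $e_n$ according to the value of $h_{n-1}$. If $h_{n-1}\leq H$, the step is irregular, and the contribution is at most $CNj_n$.

If $H<h_{n-1}\leq H+2$, the integrand is at most $CND_n^2$. This follows from \eqref{eq:schur} and $\|\bx\|,\|\by\|\geq1$ at a regular step, and from $h_n\leq H$ at an irregular one. By \eqref{eq:moments}, the contribution is at most $Cb_{n-1}$.

The rest is at most $2HNd_n$, where $d_n:=\Prob(h_{n-1}>H+2,\ h_n\leq H)$. Take a smooth $f$ with values in $[0,1]$, equal to $0$ on $[0,H+1]$ and to $1$ on $[H+2,\infty]$. Splitting into the same three cases and using \eqref{eq:upjump} and Lemma \ref{lem:drift}, we get
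\[ \E f(h_n)-\E f(h_{n-1})\leq Cj_n+Cb_{n-1}/N-d_n. \]
Summing over $n$ gives $\sum_{n\leq t}d_n\leq C(J_t+\bar b_t)$.
\end{proof}

\begin{lemma}\label{lem:barrier}
$b_t\leq C(J_t+\Lambda_t)$.
\end{lemma}
\begin{proof}
Let $\psi(h):=(h-H_0)_+^p\one_{\{h\leq H\}}$ and $\mu_n:=\E[h_n\psi(h_n);h_n\leq H]$. The law of $\cY_n$ is invariant under simultaneous permutations of block rows and block columns, and these do not change $h_n$. Therefore
\[ \mu_n=\frac nN\,\E[R_{n,n}^2\psi(h_n);h_n\leq H]. \]
The complement of $\Omega_n$ contributes at most $Ce_n$. On $\Omega_n\cap\{h_n\leq H\}$, \eqref{eq:inc} and the inequality $(a+b)_+^p\leq\kappa a_+^p+C|b|^p$ give
\[ \psi(h_n)\leq\kappa\psi(h_{n-1})+C\Phi_0(D_n). \]
Bound $R_{n,n}^2$ by $(1-K\delta)^{-2}\|\by\|^2$ against the first term, and by $HN$ against the second. By \eqref{eq:moments} and \eqref{eq:contract},
\[ \mu_n\leq\theta_1\mu_{n-1}+CNj_n+Ce_n. \]
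Since $\mu_0=0$ and $\theta_1<1$, summation yields
\begin{equation}\label{eq:gap}
\frac1N\sum_{n\leq t}\Prob(H_0+1<h_n\leq H)\leq\frac1N\sum_{n\leq t}\mu_n\leq C(J_t+\Lambda_t).
\end{equation}

Now take a smooth $f$ with values in $[0,1]$, equal to $0$ on $[0,H_0+2]$ and to $1$ on $[H,\infty]$. Let $T$ be the first $n$ with $h_n>H$. Then
\[ b_t\leq\E f(h_{\min(t,T)})=\sum_{n\leq t}\E[f(h_n)-f(h_{n-1});T\geq n]. \]
Use \eqref{eq:upjump} when $h_{n-1}\leq H_0+1$, and Lemma \ref{lem:drift} when $H_0+1<h_{n-1}\leq H$. The result follows from \eqref{eq:gap}.
\end{proof}

\section{The probability of a large increment}\label{sec:jumps}

In this section we bound $J_t$ and prove Theorem \ref{thm:iso}(i). Let $L\geq1$ be a large constant to be chosen, and put
\[ \chi:=|\Xi|\one_{\{|\Xi|>L\}},\qquad\tau:=\E\chi^q\geq\E\chi^2. \]
Then $\tau\to0$ as $L\to\infty$. It is essential that constants denoted by $C$ do not depend on $L$. Those that do are denoted by $C_L$.

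\subsection{Test functions}
A \emph{test function} is a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ such that
\[ \Phi(\lambda x)\leq\lambda^p\Phi(x)\quad(\lambda\geq1),\qquad[\Phi]:=\sup_{x>0}\Phi(x)/x^2<\infty. \]
It satisfies $\Phi(x+y)\leq2^p(\Phi(x)+\Phi(y))$. The function $\Phi_0$ is a test function, with $[\Phi_0]=1$. If $\Phi$ is a test function, then so are
\begin{gather*}
\Phi^\sharp(x):=\min\{[\Phi]x^2,L^p\Phi(x)\},\\
\sD\Phi(x):=N\Phi(x/\sqrt N),\qquad\sT\Phi(x):=N\,\E\Phi(\chi x/\sqrt N).
\end{gather*}
We have $[\Phi^\sharp]=[\sD\Phi]=[\Phi]$ and $[\sT\Phi]\leq\tau[\Phi]$. The operators $\sD$ and $\sT$ commute, and $\sharp$ commutes with dilations.

\begin{lemma}\label{lem:ros}
Let $\Xi_k$ be independent copies of $\Xi$, and let $f_k$ be deterministic power series, or rows of them, with $\|f\|^2:=\sum\|f_k\|^2<\infty$. For every test function $\Phi$,
\[ \E\Phi\Big(\Big\|\frac z{\sqrt N}\sum_k\Xi_kf_k\Big\|\Big)\leq C\Phi^\sharp\Big(\frac{\|f\|}{\sqrt N}\Big)+\frac CN\sum_k\sT\Phi(\|f_k\|). \]
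The same bound holds for $\sum f_k\Xi_k$ when the $f_k$ are columns.
\end{lemma}
\begin{proof}
Put $\varsigma:=\|f\|/\sqrt N$ and integrate Lemma \ref{lem:HJ} against $d\Phi$. Since $p<8$, the left-hand side is at most
\[ C\Phi(\varsigma)+C\,\E\max_k\Phi(|\Xi_k|\|f_k\|/\sqrt N). \]
The indices with $|\Xi_k|\leq L$ contribute at most $\min\{d[\Phi]\varsigma^2,\Phi(L\varsigma)\}\leq d\Phi^\sharp(\varsigma)$ to the expectation. For the other indices, bound the maximum by the sum.
\end{proof}

On $\{h_{n-1}\leq H\}$, Lemma \ref{lem:ros} gives, for $\lambda\geq0$ and $j<n$,
\begin{align}
\E_{n-1}\Phi(\lambda\|\by\|)&\leq C\Phi^\sharp(\lambda)+\frac CN\sum_{i<n}\sT\Phi(\lambda R_{n-1,i}),\label{eq:one}\\
\E_{n-1}\Phi(\|\by_j\|)&\leq\frac CN\sD\Phi^\sharp(S_{n-1,j})+\frac CN\sum_{i<n}\sT\Phi(\|(\cG_{n-1})_{ij}\|).\label{eq:two}
\end{align}
The same inequalities hold for $\bx$, with rows and columns interchanged.

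\subsection{Three linear recursions}
Fix $t\leq N$, and define
\begin{align*}
\cR(\Phi)&:=N^{-2}\sum_{n\leq t}\E\Big[\sum_{i\leq n}\big(\Phi(R_{n,i})+\Phi(S_{n,i})\big);h_n\leq H\Big],\\
\cQ(\Phi)&:=N^{-2}\sum_{n\leq t}\E\Big[\sum_{i,j\leq n}\Phi(\|(\cG_n)_{ij}\|);h_n\leq H\Big],\\
\cW(\Phi)&:=N^{-3}\sum_{n\leq t}\E\Big[\sum_{i,j\leq n}\Phi(R_{n,i}S_{n,j});h_n\leq H\Big].
\end{align*}
Each of these is at most $C[\Phi]$. Put $\langle\Phi\rangle:=N^{q-2}\sup_{x>0}\Phi(x)/x^q$, so that $\langle\sT\Phi\rangle\leq\tau\langle\Phi\rangle$.

\begin{lemma}\label{lem:rec}
There is a constant $C_1\geq1$, independent of $L$, such that for every test function $\Phi$ (with $\langle\Phi\rangle<\infty$ in the last line),
\begin{align*}
\cR(\Phi)&\leq C_1\big(\Phi^\sharp(1)+[\Phi]\Lambda_t+\cR(\sT\Phi)\big),\\
\cQ(\Phi)&\leq C_1\big(\Phi(1)+[\Phi]\Lambda_t+\cR(\sD\Phi^\sharp)+\cQ(\sT\Phi)\big),\\
\cW(\Phi)&\leq C_1\big(\langle\Phi\rangle J_t+[\Phi]\Lambda_t+\cR(\Phi^\sharp)+\cW(\sT\Phi)\big).
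\end{align*}
\end{lemma}
\begin{proof}
By exchangeability, in each definition we may replace the sum over $i$ by $N$ times the term $i=n$. On the complement of $\Omega_n$, use $\Phi(x)\leq[\Phi]x^2$ and, for $\cW$, the bound $\sum_jS_{n,j}^2\leq HN$. This part contributes at most $C[\Phi]\Lambda_t$ in each case. It remains to treat $\Omega_n$, where we use \eqref{eq:schur} and drop the restriction $h_n\leq H$.

For $\cR$, we have $R_{n,n}\leq2\|\by\|$ and $S_{n,n}\leq2\|\bx\|$, and we apply \eqref{eq:one}. For $\cQ$, we have $\|(\cG_n)_{nj}\|\leq2\|\by_j\|$. The term $j=n$ gives $C\Phi(1)$, and we apply \eqref{eq:two} to the others.

For $\cW$, we have $S_{n,j}\leq S_{n-1,j}+2K\|\bx\|\|\by_j\|$, with $S_{n-1,n}:=0$. Hence
\[ \Phi(R_{n,n}S_{n,j})\leq C\Phi(\|\by\|S_{n-1,j})+C\Phi(\|\bx\|\|\by\|\|\by_j\|). \]
By \eqref{eq:one}, the first term contributes at most $C\cR(\Phi^\sharp)+C\cW(\sT\Phi)$. For the second, since $\|\bx\|\geq1$ and $q\geq2$, on $\Omega_n$ we have
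\[ N^{-2}\sum_{j\leq n}\Phi(\|\bx\|\|\by\|\|\by_j\|)\leq\langle\Phi\rangle N^{-q}(\|\bx\|\|\by\|)^{2q}\leq\langle\Phi\rangle\Phi_0(D_n). \]
So it contributes at most $C\langle\Phi\rangle J_t$.
\end{proof}

Take $L$ so large that $4C_1\tau\leq1$, and define
\[ \Gamma(\Phi):=\sum_{k\geq0}(2C_1)^k\,\sT^k\Phi(1). \]
We iterate the three inequalities. The remainders after $k$ iterations are $O((C_1\tau)^k[\Phi])$, and so tend to zero. We first solve for $\cR$ and then insert the result in the other two, using $\Phi^\sharp\leq L^p\Phi$ and $k+1\leq2^k$. This gives
\begin{equation}\label{eq:solved}
\begin{aligned}
\cR(\Phi)&\leq C_L\Gamma(\Phi)+C[\Phi]\Lambda_t,\\
\cQ(\Phi)&\leq C_L\big(\Gamma(\Phi)+\Gamma(\sD\Phi)\big)+C[\Phi]\Lambda_t,\\
\cW(\Phi)&\leq C_L\Gamma(\Phi)+C[\Phi]\Lambda_t+C\langle\Phi\rangle J_t.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:iso}(i)}
Put
\[ a_N':=N^{1-q}+\Gamma(\sD\sT\Phi_0)+\Gamma(\sT^2\Phi_0),\qquad a_N'':=N\,\E\Phi_0(|\Xi'|/\sqrt N). \]
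Let $\Theta(x):=\min\{\tau x^2,L^p\sD\sT\Phi_0(x)\}$. This is a test function, and it dominates both $\sT(\sD\Phi_0)^\sharp$ and $(\sD\sT\Phi_0)^\sharp$.

We bound $\Phi_0(D_n)$ on $\{h_{n-1}\leq H\}$ by treating separately the two terms of $\zeta$ and the product $\|\bx\|\|\by\|/\sqrt N$. The diagonal term of $\zeta$ contributes at most $Ca_N''$ to $J_t$.

For the other term of $\zeta$, apply Lemma \ref{lem:ros} to the variables $\Xi_{ni}$, conditionally on $\cY_{n-1}$ and $\bx$. For the product, write $\Phi_0(\|\bx\|\|\by\|/\sqrt N)=N^{-1}\sD\Phi_0(\|\bx\|\|\by\|)$ and apply \eqref{eq:one} with $\lambda=\|\bx\|$. Together these two terms are bounded in conditional expectation by
\[ \frac CN(\sD\Phi_0)^\sharp(\|\bx\|)+\frac CN\sum_{i<n}\sT\Phi_0(\|\bx_i\|)+\frac C{N^2}\sum_{i<n}\sD\sT\Phi_0(\|\bx\|R_{n-1,i}). \]
Now average over $\bx$, using the column versions of \eqref{eq:one} and \eqref{eq:two}, and sum over $n\leq t$. Since $\sD\Phi_0(1)=N^{1-q}$, we obtain
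\[ J_t\leq Ca_N''+C_LN^{1-q}+C\cR(\Theta)+C\cQ(\sT^2\Phi_0)+C\cW(\sD\sT^2\Phi_0). \]
All three test functions here have $[\,\cdot\,]\leq\tau$. Moreover $\Phi_0(x)\leq x^q$, so
\[ \langle\sD\sT^2\Phi_0\rangle\leq N^{q-2}N^{3(1-q/2)}\tau^2\leq\tau. \]
By \eqref{eq:solved} and Lemma \ref{lem:error},
\[ J_t\leq C_L(a_N'+a_N'')+C\tau(\Lambda_t+J_t)\leq C_L(a_N'+a_N'')+C\tau(J_t+\bar b_t). \]
Fix $L$ so large that, in addition, the last factor $C\tau$ is at most $1/2$. Then $J_t\leq C_L(a_N'+a_N'')+\bar b_t$. Lemmas \ref{lem:error} and \ref{lem:barrier} now give
\[ b_t\leq C_L(a_N'+a_N'')+\frac CN\sum_{n<t}b_n\qquad(t\leq N). \]
By Gronwall's lemma, $b_N$, and hence $J_N$, is at most $C_L(a_N'+a_N'')$. Thus
\[ \Prob(\cE_N^c)\leq b_N+\delta^{-p}J_N\leq C_L(a_N'+a_N''). \]

It remains to sum $a_N:=C_La_N'$. Let $\Pi_k$ be a product of $k$ independent copies of $\chi$. Then $\Pi_k\in\{0\}\cup[1,\infty)$, $\E\Pi_k^q=\tau^k$, and
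\[ a_N'\leq N^{1-q}+\sum_{k\geq1}(2C_1)^k\sum_{\substack{l\in\{k,k+1\}\\l\geq2}}N^l\,\E\Phi_0(\Pi_kN^{-l/2}). \]
If $q=2$, use \eqref{eq:sum2}. If $q=3$, use \eqref{eq:sum3} and $2+2/l\leq3$. In either case the required sum is bounded by a constant multiple of $\sum_{k\geq0}(2C_1\tau)^k<\infty$. \qed

\section{Bilinear forms involving the resolvent}\label{sec:bilinear}

This section contains the proof of Theorem \ref{thm:iso}(iii). Constants may now depend on the law of $\Xi$.

\subsection{An approximate martingale}
Fix the dimension $t\leq N$ and unit vectors in $\C^{dt}$. Padding with zeros, we regard them as a row $u=(u_i)_{i\leq t}$ and a column $v=(v_i)_{i\leq t}$ of constant $d\times d$ matrices, with $\|u\|=\|v\|=1$. For $0\leq n\leq t$, let $\widehat\cG_n:=\cG_n\oplus I$, of size $t$, and put
\[ \alpha_n:=u\widehat\cG_n,\qquad\beta_n:=\widehat\cG_nv,\qquad\gamma_n:=u(\widehat\cG_n-I)v. \]
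Consider the Hilbert space valued process
\[ w_n:=\big((1,\alpha_n)\otimes(1,\beta_n),\ \sqrt N\gamma_n\big),\qquad\|w_0\|=2. \]
We freeze it at the first step $n$ for which $h_{n-1}>H$ or $D_n>\delta$: that increment and all later ones are set to zero. On $\cE_N$ no freezing occurs, so by \eqref{eq:algebra} it suffices to bound the tail of $\|w_t\|$. Put
\[ \epsilon_n^2:=N^{-1}+|u_n|^2+|v_n|^2,\qquad\text{so that}\quad\sum_{n\leq t}\epsilon_n^2\leq3. \]

Suppose that the process was not frozen before step $n$ and that $h_{n-1}\leq H$. This event is determined by $\cY_{n-1}$. Let $A:=\|(1,\alpha_{n-1})\|$ and $B:=\|(1,\beta_{n-1})\|$, so that $AB\leq\|w_{n-1}\|$. Let
\begin{align*}
a&:=\sum_{i<n}u_i\bx_i=\frac z{\sqrt N}\sum_{j<n}(\alpha_{n-1})_j\Xi_{jn},\\
b&:=\sum_{j<n}\by_jv_j=\frac z{\sqrt N}\sum_{i<n}\Xi_{ni}(\beta_{n-1})_i,
\end{align*}
and define
\[ U:=\|\bx\|+\frac{\sqrt N\|a\|}A,\qquad V:=\|\by\|+\frac{\sqrt N\|b\|}B,\qquad W:=UV+\sqrt N\|\zeta\|. \]
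The variables $U,V\geq1$ are conditionally independent, and $\E_{n-1}W^2\leq C$.

\begin{lemma}\label{lem:w}
The increment $\Delta w:=w_n-w_{n-1}$ satisfies
\[ \|\Delta w\|\leq C\epsilon_nW\|w_{n-1}\|,\qquad\|\E_{n-1}\Delta w\|\leq C\epsilon_n^2\|w_{n-1}\|. \]
\end{lemma}
\begin{proof}
Write $\epsilon=\epsilon_n$, and let $\mathbf e_n$ be the $n$th block coordinate vector. At a regular step, \eqref{eq:schur} gives
\begin{gather*}
\Delta\alpha=(u_n+a)Q\by-u_n\mathbf e_n^*,\qquad\Delta\beta=\bx Q(v_n+b)-\mathbf e_nv_n,\\
\Delta\gamma=(u_n+a)Q(v_n+b)-u_nv_n.
\end{gather*}
Since $\epsilon\geq N^{-1/2}$, we have $|u_n|+\|a\|\leq2\epsilon AU$ and $|v_n|+\|b\|\leq2\epsilon BV$, and also
\[ Z:=|u_n|\|b\|+\|a\||v_n|+\|a\|\|b\|\leq3\epsilon ABUV/\sqrt N. \]
Hence $\|\Delta\alpha\|\leq C\epsilon AUV$ and $\|\Delta\beta\|\leq C\epsilon BUV$. Regularity gives $\|\bx\|\|\by\|\leq\sqrt N$, so
\[ \|\Delta\alpha\|\|\Delta\beta\|+\sqrt N\|\Delta\gamma\|\leq C\epsilon^2\big(\|\bx\|\|\by\|+\sqrt N\|\zeta\|\big)+C\sqrt NZ\leq C\epsilon ABW. \]
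This proves the first bound, as $\Delta w=0$ at an irregular step.

Let $\Delta^0\alpha$, $\Delta^0\beta$, $\Delta^0\gamma$ be the expressions above with $Q$ replaced by $I$. They are conditionally centered, and hence so is
\[ \ell:=\big((0,\Delta^0\alpha)\otimes(1,\beta_{n-1})+(1,\alpha_{n-1})\otimes(0,\Delta^0\beta),\ \sqrt N\Delta^0\gamma\big). \]
Whether or not the step is regular, $\|\ell\|\leq C\epsilon ABW$. At a regular step, $\|\zeta\|\leq\epsilon W$, and so
\[ \|\Delta w-\ell\|\leq C\|\zeta\|(\epsilon+\sqrt N\epsilon^2)ABUV+\|\Delta\alpha\|\|\Delta\beta\|\leq C\epsilon^2ABW^2. \]
At an irregular step $\epsilon W\geq D_n>\delta$, so the same bound holds for $\|\Delta w-\ell\|=\|\ell\|$. Taking expectations proves the second bound.
\end{proof}

Lemma \ref{lem:w} gives $\E\|w_n\|^2\leq(1+C\epsilon_n^2)\E\|w_{n-1}\|^2$. Hence $\E\|w_t\|^2\leq C$, which proves Theorem \ref{thm:iso}(iii) with $\varphi\equiv1$.

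\subsection{The tail under condition \eqref{eq:tail}}
Say that a nonnegative random variable $Y$ has \emph{profile} $\varphi$ if $\varphi$ is bounded, nonincreasing, and integrable on $[0,\infty)$, and
\[ \Prob(Y>e^s)\leq e^{-2s}\varphi(s)\qquad(s\geq0). \]
Condition \eqref{eq:tail} says precisely that $|\Xi|$ has a profile. The following operations produce variables with a profile that depends only on the profiles of the inputs.

\begin{itemize}
\item \emph{Sums of two variables, and constant multiples.}
\item \emph{The norms $\|\sum Z_k\|$ of Lemma \ref{lem:HJ} with $\varsigma\leq1$.} Indeed, for $x\geq1$ we have $\sum_k\Prob(|\Xi|>x/f_k)\leq x^{-2}\varphi(\log x)$.
\item \emph{Products $Y_1Y_2$, where $Y_1$ has profile $\varphi$, and $Y_2$ has profile $\varphi$ conditionally on $Y_1$.} By stochastic domination we may take $Y_1,Y_2\geq1$ to be iid with profile $\varphi$, and hence square integrable. Then for $x\geq1$,
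\[ \Prob(Y_1Y_2>x)\leq2\,\Prob\big(Y_1>\max\{\sqrt x,x/Y_2\}\big)\leq2x^{-2}\varphi(\tfrac12\log x)\,\E Y_2^2. \]
\end{itemize}

The term $\|\sum_{i<n}\Xi_{ni}\bx_i\|$ in $\sqrt N\|\zeta\|$ is the product of $\|\bx\|$ and a normalized sum of the second kind, conditionally on $\bx$. It follows that, conditionally on $\cY_{n-1}$, the variable $W$ has a profile $\varphi_0$ that does not depend on $n,t,N,u,v$, or $\cY_{n-1}$. Replace it by
\[ \varphi(s):=(1+s)^{-2}\Big(1+\varphi_0(0)+2\int_0^s(1+s')\varphi_0(s')\,ds'\Big). \]
Then $\varphi\geq\varphi_0$, the function $\varphi$ is nonincreasing and integrable, and $(1+s)^2\varphi(s)$ is nondecreasing and at least $1$. Extend $\varphi$ evenly to $\mathbb R$. For every fixed $c$,
\begin{equation}\label{eq:conv}
\varphi(s-c)\leq C_c\varphi(s),\qquad(\varphi*\varphi)(s)\leq2\varphi(s/2)\int_{\mathbb R}\varphi\leq C\varphi(s).
\end{equation}
By Lemma \ref{lem:w}, the ratio $Y:=\|\Delta w\|/\|w_{n-1}\|$ therefore satisfies
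\begin{equation}\label{eq:Ytail}
\E_{n-1}Y^2\leq C\epsilon_n^2,\qquad\Prob(Y>e^s\mid\cY_{n-1})\leq C\epsilon_n^2e^{-2s}\varphi(s)\quad(s\geq0).
\end{equation}

Let $F(w):=\|w\|^4/(1+\|w\|^4)$. For vectors $w\neq0$ and $w'$ with $y:=\|w'\|/\|w\|$, we have $|DF(w)w'|\leq4yF(w)$ and
\[ F(w+w')\leq F(w)+DF(w)w'+Cy^2F(w)+16F(yw)\one_{\{y>1\}}. \]
For $y\leq1/2$ this is Taylor's formula, since $\|D^2F(w)\|\leq CF(w)/\|w\|^2$. For $y>1/2$ it follows from $F(w+w')\leq16\max\{F(w),F(w')\}$.

Define $\mu_n(s):=e^{2s}\,\E F(e^{-s}w_n)$ for $s\in\mathbb R$. Apply the last inequality to $e^{-s}w_{n-1}$ and $e^{-s}\Delta w$. Use Lemma \ref{lem:w} for the linear term and \eqref{eq:Ytail} for the others, integrating by parts in the last one. This gives
\[ \mu_n(s)\leq(1+C\epsilon_n^2)\mu_{n-1}(s)+C\epsilon_n^2\int_0^\infty\varphi(s')\mu_{n-1}(s-s')\,ds'. \]
Since $\mu_0(s)\leq16e^{-2|s|}\leq C\varphi(s)$, induction and \eqref{eq:conv} yield
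\[ \mu_t(s)\leq C\varphi(s)\prod_{n\leq t}(1+C\epsilon_n^2)\leq C\varphi(s). \]
Thus $\Prob(\|w_t\|>x)\leq2\,\E F(w_t/x)\leq Cx^{-2}\varphi(\log x)$ for all $x>0$. This completes the proof of Theorem \ref{thm:iso}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Cyclic rotation of a product does not change its eigenvalues, so we may assume that the offending variable is $\xi_1$. We may also assume that $R>1$.

\subsection{Proof of part (i)}
Let $K_1\geq2$ be a large constant. For $n\geq2$, let $k_n\in\{1,\dots,n-1\}$ maximize $k\,\Prob(|\xi_1|>2K_1\sqrt{nk})$, and let $p_n$ be the maximum. Taking $k=\lfloor x^2/(4K_1^2n)\rfloor$ shows that
\begin{equation}\label{eq:pn}
p_n\geq\frac{x^2\,\Prob(|\xi_1|>x)}{8K_1^2n}\qquad\text{for }2K_1\sqrt n\leq x\leq2K_1\sqrt{n(n-1)}.
\end{equation}
Put $s_j:=(5/4)^j$, and let $\nu_j$ be the supremum of $x^2\Prob(|\xi_1|>x)$ over $\log x\in[s_j,s_{j+1}]$. The integral in \eqref{eq:tail} is at most $C+C\sum_js_j\nu_j$, so this sum diverges. For large $j$ and $\log n\in[1.3s_j,1.6s_j]$, \eqref{eq:pn} gives $p_n\geq c\nu_j/n$. These ranges of $n$ are disjoint, and therefore $\sum_np_n=\infty$.

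Let $u$ be the $n$th coordinate vector, and let $v$ be the unit vector with equal positive entries in the first $k_n$ coordinates and zeros elsewhere. Then $u^*v=0$ and
\[ u^*M_1v=(nk_n)^{-1/2}\sum_{j\leq k_n}(X_{n,1})_{nj}. \]
Consider the event that exactly one of these entries exceeds $2K_1\sqrt{nk_n}$ in modulus, while the sum of the others is at most $K_1\sqrt{nk_n}$ in modulus. By Chebyshev's inequality, it has probability at least $p_n/2$. For different $n$ these events involve different rows of the infinite array, so they are independent. Hence, almost surely, $|u^*M_1v|>K_1$ infinitely often.

We now convert this into an outlier. Suppose that $B$ has rank at most one and $\rho(P+tB)\leq R$ for $t\in\{0,\pm1\}$. We have
\[ \det(I-z(P+tB))=\det(I-zP)\,(1-tf(z)),\qquad f(z):=z\tr\big(B(I-zP)^{-1}\big). \]
So $f$ is holomorphic on $|z|<1/R$, vanishes at $0$, and omits the values $\pm1$. By Schottky's theorem, $f$ is bounded by an absolute constant on $|z|\leq1/(2R)$. Cauchy's estimates then give
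\begin{equation}\label{eq:schottky}
|\tr B|+|\tr(BP)|\leq C_R.
\end{equation}

If $m=1$, consider the three matrices $P(t):=M_1+tvu^*$ with $t\in\{0,\pm1\}$. If all have spectral radius at most $R$, then $|u^*M_1v|\leq C_R$. If $m\geq2$, consider
\[ P(t):=M_1(M_2+t_2vu^*)(M_3+t_3uu^*)\cdots(M_m+t_muu^*),\qquad t\in\{0,\pm1\}^{m-1}. \]
If all have spectral radius at most $R$, then \eqref{eq:schottky} bounds the coefficient of $t_2$ in $\tr P(t)$ for each choice of $t_3,\dots,t_m$. Taking differences in the latter variables bounds the coefficient of $t_2\cdots t_m$, which is $u^*M_1v$. So in all cases $|u^*M_1v|\leq2^mC_R$.

Choose $K_1>2^mC_R$. Almost surely, for infinitely many $n$, some $P(t)$ has spectral radius greater than $R$. There are finitely many values of $t$, so one of them has this property with positive probability. The corresponding deterministic product is $tvu^*$ if $m=1$ and $0$ if $m\geq2$, and is nilpotent. \qed

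\subsection{Proof of part (ii)}
If $m=1$, put $\nu:=1$ and call the $n$ diagonal positions admissible. If $m\geq2$, put $\nu:=\sqrt n$ and call all $n^2$ positions admissible. Let $P:=M_1\cdots M_m$ and fix an admissible $(i,j)$. Let $P'$ be the product obtained by replacing $(X_{n,1})_{ij}$ with an independent copy $\xi'$. Then
\[ \det(I-wP)=\det(I-wP')\Big(1-\frac{(X_{n,1})_{ij}-\xi'}{\nu\sqrt n}f(w)\Big), \]
where
\[ f(w):=\nu w\,\big(M_2\cdots M_m(I-wP')^{-1}\big)_{ji}. \]
The function $f$ is independent of $(X_{n,1})_{ij}$.

For $m\geq2$, the matrix $z^{m-1}M_2\cdots M_m(I-z^mP')^{-1}$ is the $(2,1)$ block of the resolvent of the linearization of $P'$. So Theorem \ref{thm:iso}, with $N=n$ and $\varphi\equiv1$, has the following consequence for every $m$. For each $\eta>0$ and large $n$, with probability at least $1-\eta$, we have $\rho(P')<R$ and $|f|\leq C_\eta$ on $|w|<1/R$.

If $m=1$, then $f'(0)=1$. If $m\geq2$, then $f'(0)=\sqrt n(M_2\cdots M_m)_{ji}$ has second moment $1$. The Marcinkiewicz--Zygmund inequality gives $\E|\sum_la_l\xi_{k,l}|\geq c|a|$ for iid copies $\xi_{k,l}$ of $\xi_k$ and any deterministic vector $a$. Hence $\sqrt n\,\E|(M_ka)_j|\geq c|a|$ and, by Jensen's inequality, $\E|M_ka|\geq c|a|$. Iterating gives $\E|f'(0)|\geq c$. By the Paley--Zygmund inequality, $|f'(0)|$ is bounded below with probability bounded below.

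Thus, with probability at least some $c_1>0$, $f$ lies in a fixed compact family of nonconstant holomorphic functions on $|w|<1/R$ that vanish at $0$. By Hurwitz's theorem, the images of these functions all contain a fixed disk about $0$. So there is a constant $K_1$ such that, on this event,
\[ |\xi'|\leq\nu\sqrt n\quad\text{and}\quad|(X_{n,1})_{ij}|>K_1\nu\sqrt n\qquad\text{imply}\qquad\rho(P)>R. \]

Since the variance is finite, with probability $1-o(1)$ we have $|\xi'|\leq\nu\sqrt n$ and no other admissible entry of $X_{n,1}$ exceeds $K_1\nu\sqrt n$ in modulus. These conditions also do not involve $(X_{n,1})_{ij}$, and imposing them makes the events for different $(i,j)$ disjoint. For large $n$ we conclude that
\[ \Prob(\rho(P)>R)\geq\frac{c_1}2\begin{cases}n\,\Prob(|\xi_1|>K_1\sqrt n),&m=1,\\n^2\,\Prob(|\xi_1|>K_1n),&m\geq2.\end{cases} \]
The sum over $n$ diverges when $\E|\xi_1|^4=\infty$ in the first case, and when $\E|\xi_1|^3=\infty$ in the second. The last assertion follows from the second Borel--Cantelli lemma. \qed

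\end{document}
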